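\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title[Common spectra for random convolutions]{A short proof that random convolutions have a common spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 28A80, 42C30, 52C22}
\keywords{spectral measure, random convolution, Hadamard triple, lattice tiling}

\begin{abstract}
Dutkay and Lai proved that almost all random convolutions of finitely many Hadamard triples $(R,B(i),L)$ share a spectrum, if the dimension is one or the digit sets are complete. In the second case the supports tile by a common lattice. We give a short self-contained proof. It uses neither the Cerveau--Conze--Raugi theorem on invariant sets nor the Lagarias--Wang lattice tiling theorem. One argument covers both cases, and it gives a common spectrum in every dimension without the completeness assumption, as Dutkay and Lai conjectured.
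\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. A countable set $\Lambda\subset\br^d$ is a {\it spectrum} of a Borel probability measure $\mu$ on $\br^d$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. A measure that has a spectrum is {\it spectral}. Our convention for the Fourier transform is $\widehat\mu(\xi)=\int\overline{e_\xi}\,d\mu$.

The subject began with Fuglede's work on spectral sets and tilings \cite{Fug}. Jorgensen and Pedersen \cite{JP} found the first singular non-atomic spectral measure, and Strichartz \cite{Str} extended their construction to infinite convolutions with varying factors. The factors come from the following data.

\begin{definition}
Let $R$ be a $d\times d$ integer matrix which is {\it expansive}, that is, all its eigenvalues lie outside the closed unit disc. Let $B,L\subset\bz^d$ both contain $0$ and have $M$ elements. Then $(R,B,L)$ is a {\it Hadamard triple} if
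\begin{equation}\label{had}
M^{-1/2}\left[e_\ell(R^{-1}b)\right]_{\ell\in L,\,b\in B}
\end{equation}
is unitary. The elements of $B$ are then distinct modulo $R\bz^d$, so $M\le|\det R|$. We call $B$ {\it complete} if it represents every class, that is, if $M=|\det R|$.
\end{definition}

\noindent{\bf Random convolutions.} By a {\it system} we mean a finite list of Hadamard triples $(R,B(i),L)$, $i=1,\dots,N$, with the same $R$ and $L$. Repetitions are allowed. The system is {\it complete} if its digit sets $B(i)$ are. Let $\omega=(\omega_1,\omega_2,\dots)$ have independent entries, uniform on $\{1,\dots,N\}$, and put
$$
\mu_\omega=\delta_{R^{-1}B(\omega_1)}*\delta_{R^{-2}B(\omega_2)}*\cdots,
$$
where $\delta_A$ is the uniform probability measure on a finite set $A$. The support of $\mu_\omega$ is the compact set
$$
T_\omega=\Big\{\sum_{k\ge1}R^{-k}b_k:\ b_k\in B(\omega_k)\Big\}.
$$

\begin{theorem}\label{main}
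For every system on $\br^d$ there is a set $\Lambda$ which is a spectrum of $\mu_\omega$ for almost every $\omega$.

If the system is complete, $\Lambda$ can be taken to be a full-rank lattice. In that case, for almost every $\omega$, the measure $\mu_\omega$ is normalized Lebesgue measure on $T_\omega$, and the translates of $T_\omega$ by the dual lattice partition $\br^d$ up to null sets.
\end{theorem}

For $d=1$ and for complete systems this is the main theorem of Dutkay and Lai \cite[Theorem 1.5]{DL}. The general case is the almost sure statement in \cite[Conjecture 1.7]{DL}, and we know of no earlier proof of it. The exceptional set of $\omega$ can be non-empty \cite[Example 1.8]{DL}.

The proof in \cite{DL} realizes the $\mu_\omega$ as fibres of a self-affine measure in a higher dimension, using a no-overlap theorem. For $d=1$ it then develops spectra generated by extreme cycles, and classifies the invariant sets of a planar system with the theorem of Cerveau, Conze and Raugi \cite{CCR}. For complete systems it quotes the lattice tiling theorem of Lagarias and Wang \cite{LW97} in a refined form due to Dutkay, Haussermann and Lai \cite{DHL}. Both of those papers also rest on \cite{CCR}. Later work based on equi-positivity treats more general convolutions on the line \cite{AFL,LMW1,LMW2}, and on $\br^d$ under additional hypotheses \cite{LiW}, but it builds a spectrum for one sequence at a time.

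None of these results is used below. Besides basic Fourier analysis and probability, we need only Hilbert's basis theorem and duality for closed subgroups of the torus. In particular, the case $N=1$ reproves the main theorems of \cite{LW97} and \cite{DHL}.

\medskip

\noindent{\bf The method.} We keep the plan of \cite{DHL}, which goes back to \cite{LW97}. If a certain periodic zero set $Z$ is empty, there is a spectrum of integer vectors. If not, the digits have a quasi-product form and the dimension can be lowered. Two changes make this plan short.

First, we build the basis on the probability space of the digits. Overlaps then play no role. The fibres of a random system again form a random system, so the inductive step amounts to substituting one orthogonal decomposition into another.

Second, we never determine the shape of $Z$, which is the task of \cite{CCR} in the earlier proofs. We take an irreducible component of $Z$ and the group of translations that preserve it. A single integration then gives the quasi-product form.

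Several ingredients are borrowed. The averaged function $\Phi$ below appears in \cite{DJ} and \cite[Lemma 3.3]{DL}. Proposition \ref{empty} is an averaged form of an argument in \cite{DHL}, which develops the criterion in \cite{Str}. The normalization (A) and the treatment of the fibres and of the projected digits in Section 3 adapt steps of \cite{DHL}. An and He \cite{AH} use the descending chain of Lemma \ref{zero} for a different problem, the classification of tile digit sets. Passing to the stabilizer of an invariant subvariety is a familiar device in Diophantine geometry; see \cite{Hin}.

\begin{example}
The following pair, taken from \cite[Example 2.3]{LW96} with the coordinates exchanged, shows the induction at work:
$$
R=\begin{bmatrix}2&0\\1&2\end{bmatrix},\qquad B=\{0,1\}\times\{0,3\}.
$$
The vectors in $B\cup RB$ generate $\bz^2$, so no common factor can be removed. The first coordinate has digits $\{0,1\}$ and spectrum $\bz$. The fibres have digits $\{0,3\}$; here the factor $3$ can be removed, which gives the spectrum $\frac13\bz$. The proof combines these into the spectrum $\bz\times\frac13\bz$, and the tiling lattice is $\bz\times3\bz$.
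\end{example}

Section 2 sets up the probability space and treats the case $Z=\emptyset$. Section 3 treats the case $Z\ne\emptyset$ and carries out the induction. Section 4 deduces the tiling statement.

\section{Random convolutions}

Fix a system and put $S=R^T$. Let $(\omega_k,b_k)$, $k\ge1$, be independent random pairs, each uniform on $\{(i,b):1\le i\le N,\ b\in B(i)\}$. Put $\bb=(b_1,b_2,\dots)$ and
$$
X_n=\sum_{k=1}^nR^{-k}b_k,\qquad X=\sum_{k=1}^\infty R^{-k}b_k.
$$
Given $\omega$, the digits $b_k$ are independent and $X$ has law $\mu_\omega$. We write $L^2(\omega)$ and $L^2(\omega,\bb)$ for the spaces of square integrable functions of the indicated sequences. The orthogonal projection of $L^2(\omega,\bb)$ onto its closed subspace $e_\lambda(X)L^2(\omega)$ is
\begin{equation}\label{proj}
f\longmapsto e_\lambda(X)\,\E\big(f\,\overline{e_\lambda(X)}\mid\omega\big).
\end{equation}
Hence the subspaces belonging to $\lambda$ and $\lambda'$ are orthogonal exactly when $\widehat{\mu_\omega}(\lambda-\lambda')=0$ almost surely.

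\begin{definition}
A countable set $\Lambda\subset\br^d$ is a {\it strong spectrum} of the system if there is an orthogonal decomposition
$$
L^2(\omega,\bb)=\bigoplus_{\lambda\in\Lambda}e_\lambda(X)\,L^2(\omega).
$$
\end{definition}

\begin{lemma}\label{strong}
A strong spectrum is a spectrum of $\mu_\omega$ for almost every $\omega$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is countable, the $e_\lambda$ are almost surely orthonormal in $L^2(\mu_\omega)$. For a monomial $g$, decomposing $g(X)$ by \eqref{proj} gives
$$
\E\int|g|^2\,d\mu_\omega=\E\sum_{\lambda\in\Lambda}\Big|\int g\,\overline{e_\lambda}\,d\mu_\omega\Big|^2.
$$
So Bessel's inequality for $g$ in $L^2(\mu_\omega)$ is almost surely an equality. Thus, almost surely, the closed span of the $e_\lambda$ contains all monomials. It is then all of $L^2(\mu_\omega)$, because $\mu_\omega$ has compact support.
\end{proof}

Call $\Lambda\subset\bz^d$ a {\it level $n$ spectrum} if, for all $i_1,\dots,i_n$, the functions $e_\lambda(X_n)$, $\lambda\in\Lambda$, form an orthonormal basis for the uniform probability measure on $B(i_1)\times\dots\times B(i_n)$. Thus $\{0\}$ is a level $0$ spectrum.

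\begin{lemma}\label{level}
Let $\Lambda$ be a level $n$ spectrum. It remains one if its points are moved by arbitrary vectors of $S^n\bz^d$. Moreover, $\Lambda+S^nL$ is a level $n+1$ spectrum containing $\Lambda$.
\end{lemma}

\begin{proof}
We have $R^nX_n\in\bz^d$. This gives the first claim, and also
$$
e_{\lambda+S^n\ell}(X_{n+1})=e_\lambda(X_n)\cdot\big[e_\lambda(R^{-n-1}b_{n+1})\,e_\ell(R^{-1}b_{n+1})\big].
$$
For fixed $\lambda$, as $\ell$ runs through $L$, the bracket runs through an orthonormal basis in the variable $b_{n+1}$, by \eqref{had}. So the products form an orthonormal basis. Finally, $0\in L$.
\end{proof}

Define
$$
\Phi(\xi)=\E\,|\widehat{\mu_\omega}(\xi)|^2,\qquad u(\xi)=\frac1N\sum_{i=1}^N|\widehat{\delta_{B(i)}}(\xi)|^2.
$$
The function $\Phi$ is continuous, $0\le\Phi\le1=\Phi(0)$, and $u$ is a $\bz^d$-periodic trigonometric polynomial. If $\sigma$ denotes the shift, then $\widehat{\mu_\omega}(S\xi)=\widehat{\delta_{B(\omega_1)}}(\xi)\,\widehat{\mu_{\sigma\omega}}(\xi)$. By independence,
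\begin{equation}\label{refine}
\Phi(S\xi)=u(\xi)\Phi(\xi).
\end{equation}
The {\it periodic zero set} of the system is the subset
$$
Z=\{\xi:\ \Phi(\xi+k)=0\text{ for all }k\in\bz^d\}
$$
of $\bt^d=\br^d/\bz^d$. Note that $0\notin Z$.

\begin{proposition}\label{empty}
If $Z=\emptyset$, the system has a strong spectrum $\Lambda\subset\bz^d$. If the system is also complete, then $\Lambda=\bz^d$.
\end{proposition}

\begin{proof}
By compactness of $\bt^d$ there is $\varepsilon\in(0,1)$ such that every coset of $\bz^d$ meets $\{\Phi>\varepsilon\}$. We construct integers $0=n_0<n_1<\cdots$ and level $n_j$ spectra $\Lambda_j$, with $\{0\}=\Lambda_0\subset\Lambda_1\subset\cdots$, such that
\begin{equation}\label{lower}
\Phi(S^{-n_j}\lambda)>\varepsilon\qquad(\lambda\in\Lambda_j).
\end{equation}
Given $\Lambda_j$, take $n_{j+1}>n_j$ so large that $\Phi(S^{-n_{j+1}}\lambda)>\varepsilon$ for all $\lambda\in\Lambda_j$. Use Lemma \ref{level} to extend $\Lambda_j$ to a level $n_{j+1}$ spectrum. Then move each new point by a vector of $S^{n_{j+1}}\bz^d$ so that it satisfies the same inequality. Put $\Lambda=\bigcup_j\Lambda_j$.

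Let $n=n_j$, and let $f$ depend only on the first $n$ pairs $(\omega_k,b_k)$. For every $\xi\in\br^d$,
\begin{equation}\label{factor}
\E\big(f\,\overline{e_\xi(X)}\mid\omega\big)=\E\big(f\,\overline{e_\xi(X_n)}\mid\omega\big)\cdot\widehat{\mu_{\sigma^n\omega}}(S^{-n}\xi).
\end{equation}
The first factor vanishes when $f=1$ and $\xi$ is a difference of distinct points of $\Lambda_j$. So the spaces $e_\lambda(X)L^2(\omega)$, $\lambda\in\Lambda$, are mutually orthogonal. Let $\Pi$ be the projection onto their sum.

The first factor in \eqref{factor} depends only on $\omega_1,\dots,\omega_n$, so it is independent of the second. By \eqref{lower} and Parseval's identity at level $n$,
$$
\|\Pi f\|^2\ge\sum_{\lambda\in\Lambda_j}\E\Big|\E\big(f\,\overline{e_\lambda(X_n)}\mid\omega\big)\Big|^2\,\Phi(S^{-n}\lambda)\ge\varepsilon\|f\|^2.
$$
As $j$ varies, such $f$ are dense in $L^2(\omega,\bb)$. Hence $\Pi$ has trivial kernel, and $\Lambda$ is a strong spectrum.

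Suppose the system is complete. For $k\in\bz^d\setminus\{0\}$, take the least $n\ge1$ with $\xi=S^{-n}k\notin\bz^d$. Then $e_\xi$ is a non-trivial character of $\bz^d/R\bz^d$. So $u(\xi)=0$, and $\Phi(k)=0$ by \eqref{refine}. Thus all the spaces $e_k(X)L^2(\omega)$, $k\in\bz^d$, are mutually orthogonal, which forces $\Lambda=\bz^d$.
\end{proof}

\begin{remark}
The same computation proves the criterion for arbitrary convolutions in \cite[Theorem 1.2]{DL}, without its no-overlap hypothesis (compare \cite{LMW1,LiW}). Let $(R_k,B_k,L_k)$ be Hadamard triples, let ${\bf R}_k=R_k\cdots R_1$, and suppose that $\delta_{{\bf R}_1^{-1}B_1}*\delta_{{\bf R}_2^{-1}B_2}*\cdots$ converges weakly to $\mu$. For independent uniform digits $b_k\in B_k$, the series $X=\sum{\bf R}_k^{-1}b_k$ converges in law, hence almost surely by L\'evy's theorem. As in Lemma \ref{level}, $\Lambda_n=L_1+{\bf R}_1^TL_2+\dots+{\bf R}_{n-1}^TL_n$ is a level $n$ spectrum. Formula \eqref{factor} holds with no conditioning and with last factor $\widehat{\mu_{>n}}(\xi)$, where $\mu_{>n}$ is the law of $X-X_n$. So $\bigcup\Lambda_n$ is a spectrum of $\mu$ whenever $\inf_n\min_{\lambda\in\Lambda_n}|\widehat{\mu_{>n}}(\lambda)|>0$. This is also the singular value condition of \cite{DL}, since the matrix there is $\operatorname{diag}(|\widehat{\mu_{>n}}(\lambda)|)$ times a unitary matrix.
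\end{remark}

\section{The quasi-product form}

Call a subset of $\bt^d$ {\it algebraic} if it is the common zero set of a family of trigonometric polynomials. A non-empty algebraic set is {\it irreducible} if, whenever it lies in a finite union of algebraic sets, it lies in one of them. The ring of trigonometric polynomials is Noetherian by Hilbert's basis theorem. This has three standard consequences (see \cite[Section I.1]{Har}).
\begin{itemize}
\item Every decreasing sequence of algebraic sets is eventually constant.
\item Every algebraic set has finitely many maximal irreducible algebraic subsets, its {\it components}, and is their union.
\item Every algebraic set is defined by finitely many equations $f_j=0$, hence by the single equation $\sum|f_j|^2=0$.
\end{itemize}

The matrix $S$ maps $\bt^d$ onto itself with finite kernel. For $Y\subset\bt^d$, we write $S^{-1}Y$ for the full preimage. If $Y=\{f=0\}$ is algebraic, then so are $S^{-1}Y$ and the translates of $Y$. So is $SY$: the product $\prod_{\kappa\in\ker S}f(\xi+\kappa)$ is invariant under $\ker S$, so it equals $g(S\xi)$ for a trigonometric polynomial $g$, and $SY=\{g=0\}$. Taking preimages shows that if $Y$ is irreducible, then $SY$ and the translates of $Y$ are irreducible.

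\begin{lemma}\label{zero}
The set $Z$ is algebraic, $S$ permutes its components, and
\begin{equation}\label{inv}
S^{-1}Z\subset Z\cup\{u=0\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi=\widehat\rho$, where $\rho$ is the average over $\omega$ of the convolution of $\mu_\omega$ with its reflection. This measure has compact support. For $g\in C_c^\infty(\br^d)$, Poisson summation shows that
$$
\sum_{k\in\bz^d}\widehat g(\xi+k)\Phi(\xi+k)=\sum_{n\in\bz^d}(g*\rho)(n)\,e_{-n}(\xi)
$$
is a trigonometric polynomial. The common zero set of these polynomials is $Z$, since $\widehat g$ can be chosen non-negative and positive at any given point.

If $S\xi\in Z$, then $u(\xi)\Phi(\xi+k)=\Phi(S\xi+Sk)=0$ for all $k\in\bz^d$. This is \eqref{inv}. Unitarity of \eqref{had} gives $\sum_{\ell\in L}u(S^{-1}(\xi+\ell))=1$ for $\xi\in\br^d$, so every point of $\bt^d$ has a preimage at which $u\ne0$. Hence $Z\subset SZ$.

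Consider the decreasing algebraic sets
$$
Z_n=\{\xi:\ \xi,S\xi,\dots,S^n\xi\in Z\}.
$$
From $Z\subset SZ$ we get $SZ_{n+1}=Z_n$ for all $n$. For some $n$ we have $Z_{n+1}=Z_n$, and applying $S^n$ gives $Z_1=Z_0=Z$. Therefore $SZ=Z$.

If $Y_1,\dots,Y_t$ are the components of $Z$, then $Z=\bigcup_jSY_j$. Each component lies in some $SY_j$, and equals it by maximality. So the $t$ sets $SY_j$ are the $t$ components.
\end{proof}

In looking for a strong spectrum, or for a lattice strong spectrum of a complete system, we may make two normalizations. Neither increases the dimension.

\medskip

\noindent{\bf (A)} {\it The vectors $R^kb$, with $k\ge0$ and $b\in\bigcup_iB(i)$, generate $\bz^d$.}

If they generate $\{0\}$, the system is not complete and $\{0\}$ is a strong spectrum. Otherwise they generate $P\bz^r$, for an integer $d\times r$ matrix $P$ of rank $r\ge1$. Write $RP=PR'$ and $B(i)=PB'(i)$. Then $(R',B'(i),P^TL)$ is a system on $\br^r$ with the same matrices \eqref{had}, and it satisfies (A). Since $X=PX'$, any linear right inverse of $P^T$ carries its strong spectra to strong spectra of the original system. If the original system is complete, then $|\det R|=M\le|\det R'|$. As $R'$ is a restriction of the expansive map $R$, this forces $r=d$. The new system is then complete, and full-rank lattices correspond to full-rank lattices.

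\medskip

\noindent{\bf (B)} {\it $SY=Y$ for every component $Y$ of $Z$.}

By Lemma \ref{zero} this holds for some power $S^m$. Group the pairs $(\omega_k,b_k)$ into blocks of length $m$. By Lemma \ref{level} we obtain a system
$$
\big(R^m,\ R^{m-1}B(i_1)+\dots+B(i_m),\ L+SL+\dots+S^{m-1}L\big),
$$
indexed by the words $i_1\dots i_m$, in which the sums are direct. The variable $X$, the spaces $L^2(\omega)$ and $L^2(\omega,\bb)$, and the set $Z$ are unchanged. Completeness is preserved. So is (A), since the new digits include $R^jB(i)$ for $0\le j<m$.

\medskip

The next proposition is the key step.

\begin{proposition}\label{split}
Assume {\rm(A)}, {\rm(B)} and $Z\ne\emptyset$. Then there is an $R$-invariant subspace $U\subset\br^d$, spanned by integer vectors, such that $0<\dim U<d$ and
$$
\#\big(B(i)\cap(b+U)\big)\ge|\det(R|_U)|\qquad\text{for all $i$ and all }b\in B(i).
$$
\end{proposition}

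\begin{proof}
Fix a component $Y$ of $Z$, and consider the closed subgroups
$$
H=\{h\in\bt^d:Y+h=Y\},\qquad K=S^{-1}H.
$$
We have $H\subset K$ because $SY=Y$, and $H\ne\bt^d$ because $0\notin Y$. We claim that
\begin{equation}\label{vanish}
u=0\ \text{ on }\ Y+\kappa\qquad\text{for every }\kappa\in K\setminus H.
\end{equation}
Let $\kappa\in K$, and suppose that $u$ is not identically zero on $Y+\kappa$. Since $S(Y+\kappa)=Y$, the inclusion \eqref{inv} and irreducibility place $Y+\kappa$ inside a component $Y'$ of $Z$. Applying $S$ gives $Y\subset Y'$, so $Y'=Y$ and $Y+\kappa\subset Y$. The decreasing sequence $Y+n\kappa$ is eventually constant, so $Y+\kappa=Y$. Thus $\kappa\in H$, and \eqref{vanish} follows.

Let $V=\{v\in\bz^d:e_v=1\text{ on }H\}$ be the annihilator of $H$, and let $U$ be its real span. Taking annihilators is an inclusion-reversing bijection between closed subgroups of $\bt^d$ and subgroups of $\bz^d$, and it preserves finite indices \cite[Section 2.1]{Rud}. Since $e_{Rv}(\kappa)=e_v(S\kappa)$, the annihilator of $K$ is $RV$. Hence $V\ne\{0\}$, $RV\subset V$, and
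$$
[K:H]=[V:RV]=|\det(R|_U)|=:q.
$$

Fix $y\in Y$, an index $i$ and $b\in B(i)$. Put $p=\sum_{b'\in B(i)}e_{b'-b}$. This function vanishes wherever $u$ does. So by \eqref{vanish}, with Haar probability measures on $H$ and $K$,
$$
\int_Hp(y+h)\,dh=q\int_Kp(y+\kappa)\,d\kappa.
$$
The left integral retains the terms with $b'-b\in V$. The right one retains those with $b'-b\in RV$. As the digits are distinct modulo $R\bz^d$, the only such term is $b'=b$. Therefore
\begin{equation}\label{key}
\sum_{b'\in B(i)\cap(b+V)}e_{b'-b}(y)=q.
\end{equation}
The sum must have at least $q$ terms, which is the required inequality.

Finally, suppose that $U=\br^d$. Then $q=|\det R|\ge\#B(i)$, so \eqref{key} with $b=0$ forces $e_{b'}(y)=1$ for every $b'\in B(i)$. This holds for all $i$ and all $y\in Y$. Since $SY=Y$, we get $e_{R^kb'}(y)=e_{b'}(S^ky)=1$ for all $k\ge0$. By (A), $y=0$, contradicting $0\notin Z$.
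\end{proof}

\begin{theorem}\label{induction}
Every system has a strong spectrum. Every complete system has a strong spectrum which is a full-rank lattice.
\end{theorem}

\begin{proof}
We use induction on $d$, and assume (A) and (B). If $Z=\emptyset$, Proposition \ref{empty} applies. This covers $d=1$, where the subspace of Proposition \ref{split} cannot exist.

Otherwise take $U$ from Proposition \ref{split}. The group $U\cap\bz^d$ is a direct summand of $\bz^d$. After a change of basis of $\bz^d$, we have $U=\{0\}\times\br^{d-r}$ with $0<r<d$, and
$$
R=\begin{bmatrix}R_1&0\\C&R_2\end{bmatrix}
$$
with $R_1,R_2$ expansive. Put $q=|\det R_2|$. Let $A(i)$ be the projection of $B(i)$ to $\bz^r$. For $a\in A(i)$, let $D(i,a)=\{z:(a,z)\in B(i)\}$. This set has at least $q$ elements by Proposition \ref{split}. They are distinct modulo $R_2\bz^{d-r}$, because $R(0,z)=(0,R_2z)$. So $D(i,a)$ is a complete set of representatives, and $\#A(i)=M/q$. We obtain two systems of lower dimension.

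\medskip

\noindent{\it The fibre system.} Choose $s(i,a)\in D(i,a)$, and a complete set $L_2\ni0$ of representatives modulo $R_2^T\bz^{d-r}$. By orthogonality of characters, the triples
$$
\big(R_2,\ D(i,a)-s(i,a),\ L_2\big)
$$
form a complete system, indexed by the pairs $(i,a)$.

\medskip

\noindent{\it The base system.} By the pigeonhole principle, some $M/q$ elements of $L$ have second components congruent modulo $R_2^T\bz^{d-r}$. The matrices \eqref{had} stay unitary when we translate $L$ or move its points by vectors $S(0,z)=(C^Tz,R_2^Tz)$ with $z\in\bz^{d-r}$. So we may assume that these elements form a set $L_1\times\{0\}$ with $0\in L_1$. Their rows in \eqref{had} have the entries $M^{-1/2}e_{\ell_1}(R_1^{-1}a)$, where each $a\in A(i)$ occurs $q$ times. These rows are orthogonal, so the triples $(R_1,A(i),L_1)$ form a system. If the original system is complete, so is this one, because then $M/q=|\det R_1|$.

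\medskip

By induction, the base and fibre systems have strong spectra $\Lambda'$ and $\Lambda''$. Write $b_k=(a_k,\,s(\omega_k,a_k)+c_k)$ and $\ba=(a_1,a_2,\dots)$. Then $(\omega_k,a_k)$ are the random pairs of the base system, and $((\omega_k,a_k),c_k)$ are those of the fibre system. Moreover,
$$
X=(X',\,X''+W),\qquad X'=\sum_{k\ge1}R_1^{-k}a_k,\qquad X''=\sum_{k\ge1}R_2^{-k}c_k,
$$
where $W$ is a function of $(\omega,\ba)$. Multiplication by $e_{\lambda''}(W)$ maps $L^2(\omega,\ba)$ onto itself. Hence
\begin{align*}
L^2(\omega,\bb)&=\bigoplus_{\lambda''\in\Lambda''}e_{\lambda''}(X''+W)\,L^2(\omega,\ba)\\
&=\bigoplus_{\lambda''\in\Lambda''}\ \bigoplus_{\lambda'\in\Lambda'}e_{\lambda''}(X''+W)\,e_{\lambda'}(X')\,L^2(\omega)
=\bigoplus_{\lambda\in\Lambda'\times\Lambda''}e_\lambda(X)\,L^2(\omega).
\end{align*}
So $\Lambda'\times\Lambda''$ is a strong spectrum. If the system is complete, both factors can be chosen to be full-rank lattices.
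\end{proof}

\section{Lattice tilings}

It remains to pass from a lattice spectrum to a tiling. The first half of the next proof is a direct version of \cite[Lemma 3.11]{DL}. The second half identifies the resulting tile with the closed support $T_\omega$. We write $|F|$ for the Lebesgue measure of $F$.

\begin{lemma}\label{tile}
Suppose that the system is complete and that a full-rank lattice $\Lambda$ is a spectrum of $\mu_\omega$. Then $\mu_\omega$ is normalized Lebesgue measure on $T_\omega$, and $T_\omega$ tiles $\br^d$ by the dual lattice $\Gamma$.
\end{lemma}

\begin{proof}
Let $v$ be the covolume of $\Lambda$, so that $\Gamma$ has covolume $1/v$. Since $\widehat{\mu_\omega}$ vanishes on $\Lambda\setminus\{0\}$, the image of $\mu_\omega$ in $\br^d/\Gamma$ is Haar measure. So $\mu_\omega$ has a density $f\ge0$ with
$$
\sum_{\gamma\in\Gamma}f(x+\gamma)=v\quad\text{for almost every }x.
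$$
Parseval's identity gives $\sum_{\lambda\in\Lambda}|\widehat{\mu_\omega}(\xi+\lambda)|^2=1$. Integrating over a fundamental domain of $\Lambda$ and using Plancherel's theorem, we get $\int f^2=v$. Thus $\int f(v-f)=0$, while $0\le f\le v$. Hence $f=v\mathbf 1_\Omega$ almost everywhere, for a Borel set $\Omega\subset T_\omega$ which tiles by $\Gamma$.

We must show that $|T_\omega\setminus\Omega|=0$. All the sets $T_{\omega'}$ lie in one ball, of volume $t$ say. The set $T_\omega$ is the union of the pieces
$$
\sum_{k=1}^nR^{-k}b_k+R^{-n}T_{\sigma^n\omega},
$$
one for each word $(b_1,\dots,b_n)\in B(\omega_1)\times\dots\times B(\omega_n)$. Their diameters are at most some $\varepsilon_n\to0$. Their volumes are at most $tM^{-n}$, since $M=|\det R|$. Given $\omega$, each word has probability $M^{-n}$ and forces $X$ to lie in its piece. For compact $F\subset T_\omega$, counting the words whose pieces meet $F$ therefore gives
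$$
|F|\le t\,\mu_\omega\{x:\operatorname{dist}(x,F)\le\varepsilon_n\}\longrightarrow t\,\mu_\omega(F).
$$
So every compact subset of $T_\omega\setminus\Omega$ is Lebesgue null, and $|T_\omega\setminus\Omega|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{induction} gives a strong spectrum $\Lambda$, which is a full-rank lattice if the system is complete. By Lemma \ref{strong}, $\Lambda$ is a spectrum of $\mu_\omega$ for almost every $\omega$. In the complete case, Lemma \ref{tile} applies to each such $\omega$.
\end{proof}

\end{document}
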